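\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spa}{\mathrm{span}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{A direct proof of the rigidity\\ of parabolic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Euclidean submanifold of low codimension is usually determined by its metric, and the exceptions have a very degenerate second fundamental form. For hypersurfaces without flat points, the Beez--Killing theorem confines the exceptions to rank two, where Sbrana and Cartan classified them; see \cite{DFT}.

In codimension two, the submanifolds of rank two whose second fundamental form spans the normal plane are elliptic, parabolic or hyperbolic. Dajczer and Florit \cite{DF} studied the deformations of the first two types, and Florit and de Freitas \cite{FF} those of the third. Dajczer and Morais \cite{DM} proved that a parabolic submanifold $f\colon M^n\to\R^{n+2}$ that is nowhere ruled and nowhere surface-like is isometrically rigid.

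The proof in \cite{DM}, the only one known to us, first shows that a second immersion $g$ has the same relative nullity $\Delta$ as $f$. A composition theorem from \cite{DF} says that otherwise an open piece of $M^n$ would immerse as a hypersurface. That possibility is excluded using Moore's theory of flat bilinear forms and a computation with the Codazzi equations; see also \cite{DM2}. A second computation then compares $f$ with $g$.

In this paper we compare $f$ with $g$ from the start. The idea is to give up the orthogonal complement of $\Delta$ and work in a complement $P$ chosen so that $\alpha_g(P,\Delta)=0$. Linear algebra provides such a $P$ whatever the rank of $g$. On $P$ the Codazzi equations of the two immersions have the same form, and differentiating the Gauss equation twice along the asymptotic direction shows that the two second fundamental forms agree there. This leaves no room in the normal plane of $g$ for any other component. The equality of the nullities thus comes at the end, and the composition theorem, the hypersurface case and Moore's theorem are not needed. Beyond the Gauss and Codazzi equations, we use only the uniqueness part of the fundamental theorem of submanifolds.

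Several ingredients are borrowed. The distribution in which we choose $P$, its properties in Proposition~\ref{complement}, and the splitting of a Codazzi equation into orthogonal parts appear in Guajardo's work on compositions \cite{Gu}, which extends \cite{DF}. Pairing two second fundamental forms in an indefinite metric is a standard device; see \cite{Mo}. The components of the Codazzi equation that we use correspond to those in \cite{DM}, and the final comparison of normal connections goes back to Nomizu \cite{No}. Proposition~\ref{frame} is also known \cite{DFT,DM}. We prove every one of these facts that we use.

\section{Preliminaries}

Everything is smooth, and $M^n$ is a connected Riemannian manifold with $n\ge3$. Let $f\colon M^n\to\R^{n+2}$ be an isometric immersion with second fundamental form $\alpha$. The Codazzi equation says that
$$
(\nabla_U\alpha)(V,W)=\nabla^\perp_U\alpha(V,W)-\alpha(\nabla_UV,W)-\alpha(V,\nabla_UW)
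$$
is symmetric in $U,V,W$. If $A_1,A_2$ are the shape operators for an orthonormal normal basis and skew-symmetric endomorphisms are identified with bivectors, the Gauss equation reads
\begin{equation}\label{gauss}
R(U,V)=A_1U\wedge A_1V+A_2U\wedge A_2V.
\end{equation}
By the fundamental theorem of submanifolds \cite[Chapter 1]{DT}, two isometric immersions of $M^n$ into $\R^{n+2}$ are congruent if some isometry between their normal bundles preserves the second fundamental forms and the normal connections. We call $f$ \emph{isometrically rigid} if every isometric immersion of $M^n$ into $\R^{n+2}$ is congruent to it.

We say that $f$ has \emph{rank two} if its relative nullity $\Delta=\{T:\alpha(T,\cdot)=0\}$ has codimension two everywhere. Then $\Delta$ is totally geodesic, because for sections $S,T$ of $\Delta$ we have $\alpha(\nabla_ST,U)=-(\nabla_U\alpha)(S,T)=0$.

The immersion is \emph{ruled} if $M^n$ has a foliation of codimension one whose leaves are mapped to open parts of affine subspaces. It is \emph{surface-like} if, up to congruence, its image lies in $L^2\times\R^{n-2}$ for a surface $L^2\subset\R^4$, or in $CL^2\times\R^{n-3}$, where $CL^2\subset\R^5$ is the cone over a surface $L^2\subset\mathbb{S}^4$.

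Finally, if $\psi$ is a linear form and $B$ is a linear map of rank two, then
\begin{equation}\label{trivial}
\psi(U)BV=\psi(V)BU\ \text{ for all }U,V\quad\Longrightarrow\quad\psi=0,
\end{equation}
since $\psi(U)\ne0$ would put the image of $B$ in the line through $BU$.

\section{Parabolic submanifolds}

An immersion $f\colon M^n\to\R^{n+2}$ of rank two is \emph{parabolic} if $\alpha$ spans every normal plane and $\alpha(Z,Z)=0$ for some nowhere vanishing vector field $Z\in\Delta^\perp$.

We call a pair of local vector fields $X,Z$ an \emph{adapted frame} if
$$
TM=\R X\oplus\R Z\oplus\Delta\qquad\text{and}\qquad\alpha(Z,Z)=0.
$$
No orthogonality is required, so a frame remains adapted when sections of $\Delta$ are added to $X$ and $Z$. The vectors $\alpha(X,X),\alpha(X,Z)$ form a basis of the normal plane. In particular, $\<R(X,Z)Z,X\>=-|\alpha(X,Z)|^2\neq0$. The shape operators vanish on $\Delta$ and take values in $\Delta^\perp$, so (\ref{gauss}) gives
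\begin{equation}\label{curv}
R(\Delta,TM)=0\qquad\text{and}\qquad\spa\{R(U,V):U,V\in TM\}=\Lambda^2\Delta^\perp.
\end{equation}

Write $\equiv$ for equality modulo $\Delta$. Given an adapted frame and a section $T$ of $\Delta$, define functions $k,\ell,m,p$ by
\begin{equation}\label{coef}
\nabla_ZZ\equiv kX+\ell Z,\qquad\nabla_XT\equiv mX+pZ.
\end{equation}
The Codazzi equation gives $\alpha(X,\nabla_ZT)=\alpha(Z,\nabla_XT)=m\alpha(X,Z)$. As the kernel of $\alpha(X,\cdot)$ is $\Delta$, we obtain
\begin{equation}\label{ZT}
\nabla_ZT\equiv mZ.
\end{equation}

The next result serves only to express the hypotheses of the theorem in terms of $k$ and $p$.

\begin{proposition}\label{frame}
Let $f$ be parabolic, with an adapted frame on an open set $\Omega$.
\begin{itemize}
\item[(i)] If $k=0$ on $\Omega$, then $f|_\Omega$ is ruled.
\item[(ii)] If $p=0$ on $\Omega$ for every section $T$ of $\Delta$, then $f|_\Omega$ is locally surface-like.
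\end{itemize}
\end{proposition}

\proof (i) The distribution $D=\R Z\oplus\Delta$ is the kernel of $\alpha(Z,\cdot)$. For a section $T$ of $\Delta$, the Codazzi equation and (\ref{ZT}) give $2\alpha(\nabla_TZ,Z)=\alpha(\nabla_ZT,Z)=0$, so $\nabla_TZ\in D$. Also $\nabla_ZZ$, $\nabla_ZT$ and $\nabla_\Delta\Delta$ lie in $D$. Hence $D$ is integrable with totally geodesic leaves. Since $\alpha(D,D)=0$, these leaves are rulings.

(ii) Now $\nabla_UT\equiv mU$ for all $U\in TM$. Using $f_*$, regard tangent vectors as elements of $\R^{n+2}=\R^{n+2}\times\{0\}\subset\R^{n+3}$. Put $F=(f,1)$ and $E=\Delta\oplus\R F$. For a local frame $T_i$ of $\Delta$ with corresponding functions $m_i$, set $\sigma_i=T_i-m_iF$. The $\sigma_i$ and $F$ form a frame of $E$, and
$$
d\sigma_i(U)=\nabla_UT_i-m_iU-U(m_i)F\in E.
$$
Thus $d\sigma_i=\sum_j\omega_{ij}\sigma_j+\psi_iF$ for some one-forms $\omega_{ij},\psi_i$. Exterior differentiation gives $\psi_i\wedge dF=0$ modulo $E$. Since $dF$ has rank two modulo $E$, we get $\psi_i=0$ from (\ref{trivial}). So, locally, the $\sigma_i$ span a fixed subspace $E_0$.

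If $E_0\subset\R^{n+2}$, then $\Delta=E_0$, and the component of $f$ orthogonal to $E_0$ is a map of constant rank two into $\R^4$. Otherwise, after a rigid motion of $\R^{n+2}$, we have $E_0=\R^{n-3}\oplus\R(0,1)$, whence $\Delta=E\cap\R^{n+2}=\R^{n-3}\oplus\R f$. The component $h$ of $f$ orthogonal to $\R^{n-3}$ is then nowhere zero, and $h/|h|$ is a map of constant rank two into $\mathbb{S}^4$. In either case the image of this map is locally the required surface $L^2$.\qed

\section{The main result}

\begin{theorem}[Dajczer--Morais]\label{main}
A parabolic submanifold $f\colon M^n\to\R^{n+2}$, $n\ge3$, is isometrically rigid if it has no open subset on which it is ruled or surface-like.
\end{theorem}

Let $g\colon M^n\to\R^{n+2}$ be any isometric immersion, with second fundamental form $\beta$. We keep $\Delta$ for the relative nullity of $f$, and at each point we set
$$
K=\{U\in T_xM:\beta(U,\Delta)=0\}.
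$$
The following pointwise fact will let us choose an adapted frame inside $K$.

\begin{proposition}\label{complement}
At every point, $\beta(K,T_xM)\perp\beta(\Delta,T_xM)$ and $K+\Delta=T_xM$.
\end{proposition}

\proof Let $U\in K$ and $T\in\Delta$. Since $R(T,\cdot)=0$, the Gauss equation for $g$ gives
$$
\<\beta(U,V),\beta(T,W)\>=\<\beta(U,T),\beta(V,W)\>=0.
$$

For the second assertion we may assume that $\beta(T,\cdot)\ne0$ for some $T\in\Delta$, as otherwise $K=T_xM$. By (\ref{gauss}) and (\ref{curv}), the shape operators $A_1,A_2$ of $g$ satisfy
$$
A_1T\wedge A_1V+A_2T\wedge A_2V=0\quad\text{for all }V.
$$
Suppose that $A_1T$ and $A_2T$ are independent. Wedging with each of them shows that $A_1$ and $A_2$ take values in the plane they span, and this plane is $\Delta^\perp$ by (\ref{gauss}) and (\ref{curv}). By symmetry $A_1T=A_2T=0$, which is absurd.

We can therefore rotate the normal basis so that $A_2T=0\ne A_1T$. The displayed equation then says that $A_1$ has rank one. Hence $R(U,V)=A_2U\wedge A_2V$, so $A_2$ has image $\Delta^\perp$ by (\ref{curv}), and thus vanishes on $\Delta$. It follows that $K$ contains $\ker A_1$, a hyperplane transversal to $T$.\qed

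\noindent{\it Proof of Theorem \ref{main}.} Every nonempty open subset of $M^n$ contains a smaller one on which $K$ has constant dimension, and so is a subbundle. By Proposition~\ref{complement}, we can choose there, locally, an adapted frame with $X,Z\in K$. By Proposition~\ref{frame}, after shrinking the set again, $k$ is nowhere zero and so is $p$ for some section $T$ of $\Delta$. We work on such a set.

Since $\beta(X,\Delta)=\beta(Z,\Delta)=0$, formulas (\ref{coef}) and (\ref{ZT}) reduce the equation $(\nabla_X\beta)(Z,T)=(\nabla_Z\beta)(X,T)$ to
$$
p\,\beta(Z,Z)=\beta([Z,X],T).
$$
The two sides are orthogonal by Proposition~\ref{complement}. Hence $\beta(Z,Z)=0$.

Give $T_f^\perp M\oplus T_g^\perp M$ the direct sum connection $\nabla$ and the parallel indefinite metric $\<\,,\,\>_f-\<\,,\,\>_g$. The form $\gamma=(\alpha,\beta)$ satisfies the Codazzi equation. Put
$$
u=\gamma(X,X),\qquad v=\gamma(X,Z).
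$$
Then $\gamma(Z,\cdot)$ takes values in $\R v$, and $\gamma(X,\cdot)$ takes values in $\spa\{u,v\}$. So the equations $(\nabla_Z\gamma)(X,Z)=(\nabla_X\gamma)(Z,Z)$ and $(\nabla_Z\gamma)(X,X)=(\nabla_X\gamma)(Z,X)$ give
$$
\nabla_Zv-ku\in\R v,\qquad\nabla_Zu-\nabla_Xv\in\spa\{u,v\}.
$$
The Gauss equations give $|\alpha(X,Z)|^2=|\beta(X,Z)|^2$, that is, $\<v,v\>=0$. Differentiating along $Z$, we obtain
$$
0=\<\nabla_Zv,v\>=k\<u,v\>,
$$
so $\<u,v\>=0$. Differentiating once more,
$$
0=\<\nabla_Zu,v\>+\<u,\nabla_Zv\>=\tfrac12X\<v,v\>+k\<u,u\>,
$$
so $\<u,u\>=0$.

Thus $\beta(X,X),\beta(X,Z)$ have the same Gram matrix as the independent vectors $\alpha(X,X),\alpha(X,Z)$, and so they span the normal plane of $g$. Proposition~\ref{complement} now forces $\beta(\Delta,TM)=0$. Consequently,
$$
\<\alpha(U,V),\alpha(W,Y)\>=\<\beta(U,V),\beta(W,Y)\>\quad\text{for all }U,V,W,Y.
$$
We have proved this on a dense subset of $M^n$, so by continuity it holds everywhere.

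Since $\alpha$ spans the normal planes, $\alpha(U,V)\mapsto\beta(U,V)$ defines a smooth isometry of the normal bundles, by which we identify them. At each point the two normal connections differ by $\psi\otimes J$, where $\psi$ is a linear form and $J$ is a rotation of the normal plane through a right angle. Subtracting the two Codazzi equations gives, in any adapted frame,
$$
\psi(U)\alpha(V,X)=\psi(V)\alpha(U,X).
$$
As $\alpha(\cdot,X)$ has rank two, $\psi=0$ by (\ref{trivial}). The normal connections therefore agree, and $g$ is congruent to $f$.\qed

\end{document}
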